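\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{mainteo}{Theorem}
\renewcommand{\themainteo}{\Alph{mainteo}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Sn}{\mathrm{Sys}^{\mathrm{nor}}_{2n-2}}

\title[Forms of constant trace and the systole of balanced metrics]
{Forms of constant trace and the systole of balanced metrics in $\mathbb{C}P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The codimension two systole of a metric on $\CP^n$ is the infimum of the volumes of the
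$(2n-2)$-cycles that do not bound. L.~L.~Junior proved that K\"ahler metrics are local
minima of its volume-normalized version among balanced metrics. We give a one-page proof
of this theorem, equality case included, using one linear elliptic equation for a function
and the inequality of arithmetic and geometric means. A separate count of homogeneous
polynomials shows that the minimum is global. Neither argument uses a variational formula
or a Monge--Amp\`ere equation.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-systole} of a closed Riemannian manifold $(M^m,g)$ and its scale invariant
version, the \emph{normalized $k$-systole}, are
\[
\Sys_k(M,g)=\inf\{\vol_g(C): 0\neq[C]\in H_k(M,\mathbb Z)\},
\qquad
\Sys^{\mathrm{nor}}_k(M,g)=\frac{\Sys_k(M,g)}{\vol(M,g)^{k/m}}.
\]
Here $C$ runs over Lipschitz cycles, and volume is counted with multiplicity. Sharp
estimates for such invariants go back to C.~Loewner and P.~M.~Pu, who treated the torus
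and the real projective plane (\cite{Pu}).

On $\CP^n$, the role of the Fubini--Study metric $g_{FS}$ depends on the metrics with
which it is compared. M.~Berger showed that it maximizes the even-dimensional normalized
systoles in its conformal class (\cite{Berger}). By the work of M.~Gromov, it is a local
maximum of $\Sn$ among all metrics if $n=2$ (\cite{Gromov85}), but not if $n\geq3$
(\cite{Gromov96}).

A Hermitian metric with fundamental form $\omega$ is \emph{balanced} if $d\omega^{n-1}=0$
(\cite{Michelsohn}). L.~L.~Junior discovered that within this class $g_{FS}$, like every
K\"ahler metric, is a local \emph{minimum} of $\Sn$ (\cite{Junior23}). His proof makes the
balanced metrics into a Banach manifold and splits off the K\"ahler directions, by means of
the Hodge decomposition and the K\"ahler identities. It then computes two variations of the
systole. The Hessian controls only an $L^2$-norm, so a further estimate is needed for the
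Taylor remainder. He later obtained an analogous local theorem for Gauduchon metrics, also
by a second variation argument (\cite{Junior25}).

Our aim is a direct proof. We compare $\omega$ with a closed $(1,1)$-form $\kappa$ whose
eigenvalues with respect to $\omega$ have arithmetic mean one at every point. Finding
$\kappa$ is a linear problem. When $\kappa$ is positive, as it is if $\omega$ is close to a
K\"ahler form, we have
\[
\kappa^n\leq\omega^n=\kappa\wedge\omega^{n-1}.
\]
The theorem is the integral of this line.

The use of the two means is borrowed from J.-P.~Demailly's proof of the
Khovanskii--Teissier inequalities (\cite{Demailly93}). It was applied to balanced classes
by Fu--Wang--Wu (\cite[Theorem 2]{FWW}) and by Fu--Xiao (\cite[Proposition 1.1]{FuXiao}),
whose arguments are the closest to ours. In those works the \emph{geometric} mean is
prescribed, which requires S.-T.~Yau's solution of the Calabi conjecture (\cite{Yau}).
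Prescribing the \emph{arithmetic} mean avoids that theorem. The form $\kappa$ is itself
classical: up to a factor, it is the curvature of a Hermite--Einstein metric on
$\mathcal O(1)$ (cf.\ \cite{Gauduchon}).

Section~\ref{sec:results} contains the statements. Section~\ref{sec:balanced} is the
complete proof of Junior's theorem. Section~\ref{sec:global}, on which that proof does not
depend, extends the result to all balanced metrics. The classical facts that we use are
stated in Appendix~\ref{app}.

\section{Main Results}\label{sec:results}

\subsection{Systole of Balanced Metrics}
Throughout, $\CP^n$ carries its canonical complex structure. We write
$\mathscr K\subset\mathscr B$ for the sets of smooth K\"ahler and balanced metrics.

\begin{mainteo}[Junior, {\cite[Theorems J and 5.1]{Junior23}}]\label{thm:local}
For $n\geq3$, the set $\mathscr K$ has a $C^2$-open neighborhood $\mathcal U$ in
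$\mathscr B$ such that each $g\in\mathcal U$ satisfies
\begin{equation}\label{eq:main}
\Sn(\CP^n,g)\geq\Sn(\CP^n,g_{FS}),
\end{equation}
with equality exactly when $g\in\mathscr K$.
\end{mainteo}

The neighborhood that we construct is open even in the coarser $C^{0,\nu}$-topology, where
$0<\nu<1$ is fixed from now on.

\subsection{The Global Inequality}
Set $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A Hermitian metric is \emph{Gauduchon} if
$dd^c\omega^{n-1}=0$; every balanced metric has this property. Following \cite{Junior25},
the \emph{holomorphic systole} is the infimum of $\sum|m_j|\vol_g(Y_j)$ over the
homologically non-trivial integer combinations $\sum m_jY_j$ of distinct irreducible
complex hypersurfaces. It is normalized in the same way as $\Sys_{2n-2}$.

\begin{mainteo}\label{thm:global}
Let $n\geq2$ and let $g$ be a smooth Hermitian metric on $\CP^n$.
\begin{enumerate}[label=\alph*)]
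\item If $g$ is balanced, then \eqref{eq:main} holds.
\item If $g$ is Gauduchon, then its normalized holomorphic systole is at least that of
$g_{FS}$.
\end{enumerate}
In both cases, equality holds exactly when $g$ is K\"ahler.
\end{mainteo}

Thus one may take $\mathcal U=\mathscr B$ in Theorem~\ref{thm:local}, and
\cite[Theorem A]{Junior25} is global as well. We have not seen these systolic statements
in the literature. However, the inequality behind them also follows from Yau's theorem by
the known method recalled above (see Remark~\ref{rem:yau}). What we add is a proof that
needs only linear analysis.

\section{Systole of Balanced Metrics}\label{sec:balanced}

\subsection{Preliminaries}
Let $\Omega=dd^c\log|Z|^2$ be the Fubini--Study form, where $Z$ denotes homogeneous
coordinates. Its powers generate the real cohomology of $\CP^n$, and
$\int_{\CP^k}\Omega^k=1$ for every linear subspace $\CP^k$. For a Hermitian metric $g$
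with fundamental form $\omega$, put
\[
A=\int_{\CP^n}\Omega\wedge\omega^{n-1}>0,
\qquad
V=\int_{\CP^n}\omega^n=n!\,\vol(\CP^n,g).
\]
If $g$ is K\"ahler, then $[\omega]=a[\Omega]$ for some $a>0$. Hence $A=a^{n-1}$ and
$V=a^n$, so that
\begin{equation}\label{eq:kahler}
A=V^{\frac{n-1}{n}}\qquad\text{for every } g\in\mathscr K.
\end{equation}
As in \cite{Junior23}, the systole is computed by the usual calibration argument.

\begin{lema}\label{lem:calibration}
If $g\in\mathscr B$, then $\Sn(\CP^n,g)=A\,V^{-\frac{n-1}{n}}\,\Sn(\CP^n,g_{FS})$.
\end{lema}

\begin{proof}
The closed form $\omega^{n-1}$ is cohomologous to $A\,\Omega^{n-1}$. If a cycle $C$ is
homologous to $m\,\CP^{n-1}$ with $m\neq0$, Wirtinger's inequality
(Theorem~\ref{thm:wirtinger}) gives
\[
(n-1)!\,\vol_g(C)\geq\Big|\int_C\omega^{n-1}\Big|=|m|A\geq A,
\]
with equality for $C=\CP^{n-1}$. So $\Sys_{2n-2}(\CP^n,g)=A/(n-1)!$. The formula follows,
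since $A=V=1$ for $g_{FS}$.
\end{proof}

\subsection{K\"ahler Forms of Constant Trace}
Let $\kappa$ be a real $(1,1)$-form. We denote its eigenvalues with respect to $\omega$ by
$\lambda_1,\dots,\lambda_n$, and their sum by $\tr_\omega\kappa$. Then
\[
\kappa\wedge\omega^{n-1}=\tfrac1n(\lambda_1+\dots+\lambda_n)\,\omega^n,
\qquad
\kappa^n=\lambda_1\cdots\lambda_n\,\omega^n.
\]
At a point where $\kappa>0$ and $\tr_\omega\kappa=n$, the inequality of arithmetic and
geometric means therefore reads
\begin{equation}\label{eq:means}
\kappa^n\leq\omega^n=\kappa\wedge\omega^{n-1},
\qquad\text{with equality only if }\kappa=\omega\text{ at that point.}
\end{equation}

\begin{lema}\label{lem:trace}
Let $\omega_0$ be a smooth K\"ahler form. For every smooth Hermitian form $\omega$
sufficiently $C^{0,\nu}$-close to $\omega_0$, there is a K\"ahler form $\kappa$ with
$\tr_\omega\kappa=n$.
\end{lema}

\begin{proof}
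Consider the bounded linear operator
\[
T_\omega:\R\times\big(C^{2,\nu}(\CP^n)/\R\big)\to C^{0,\nu}(\CP^n),
\qquad
T_\omega(t,u)=\tr_\omega(t\,\omega_0+dd^cu).
\]
In charts, $\omega$ enters only through the entries of its inverse matrix, and $C^{0,\nu}$
is a Banach algebra. Hence $T_\omega$ depends continuously, in operator norm, on
$\omega\in C^{0,\nu}$.

Since $\omega_0$ is K\"ahler, $T_{\omega_0}(t,u)=nt+\frac1{4\pi}\Delta u$, where $\Delta$
is the Laplacian of $\omega_0$. By Theorem~\ref{thm:poisson}, $T_{\omega_0}$ is an
isomorphism, and it sends $(1,0)$ to the constant function $n$. Isomorphisms form an open
set, on which inversion is continuous. So $(t,u)=T_\omega^{-1}(n)$ is defined for $\omega$
near $\omega_0$, and tends to $(1,0)$ as $\omega\to\omega_0$. The function $u$ is smooth by
elliptic regularity. The closed form $\kappa=t\,\omega_0+dd^cu$ has trace $n$ and tends
uniformly to $\omega_0$, so it is positive when $\omega$ is close enough to $\omega_0$.
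\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:trace} provides an open $C^{0,\nu}$-ball about each K\"ahler metric. Let
$\mathcal U$ be the set of balanced metrics in the union of these balls. It contains
$\mathscr K$ and is $C^2$-open in $\mathscr B$.

Given $g\in\mathcal U$, take a K\"ahler form $\kappa$ with $\tr_\omega\kappa=n$, and write
$[\kappa]=a[\Omega]$ with $a>0$. Both $\kappa$ and $\omega^{n-1}$ are closed, so
integrating \eqref{eq:means} gives
\begin{equation}\label{eq:chain}
a^n=\int_{\CP^n}\kappa^n\;\leq\;V=\int_{\CP^n}\kappa\wedge\omega^{n-1}=aA.
\end{equation}
Therefore $A=V/a\geq V^{\frac{n-1}{n}}$, which is \eqref{eq:main} by
Lemma~\ref{lem:calibration}.

If equality holds, then $a^n=V$, so \eqref{eq:means} is an equality at every point. Thus
$\omega=\kappa$, and $g$ is K\"ahler. The converse is \eqref{eq:kahler}.
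\end{proof}

\begin{obs}
In \cite[Section 5.3]{Junior23} the theorem is also stated for balanced metrics of class
$C^{1,\nu}$ near a smooth K\"ahler metric. The same proof covers them. We still have
$u\in C^{2,\nu}$, and the two outer identities in \eqref{eq:chain} follow by approximating
$u$ in $C^2$ by smooth functions. In the equality case, the $C^1$ form $\omega=\kappa$ is
closed as a current, hence closed.
\end{obs}

\section{The Global Inequality}\label{sec:global}

Far from $\mathscr K$ a closed form of trace $n$ still exists, but we no longer know that
it is positive. It turns out to be enough to integrate \eqref{eq:means} over the set where
it is.

\subsection{Counting Polynomials}
The next proposition is a special case of Demailly's holomorphic Morse inequalities
(\cite{Demailly85}). We prove it in full, by the mean value method of R.~Berman
(\cite{Berman}; see also \cite{Berndtsson}).

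\begin{prop}\label{prop:morse}
Let $\kappa=a\Omega+dd^cu$, with $a>0$ and $u\in C^\infty(\CP^n,\R)$, and let $X_+$ be the
open set where $\kappa>0$. Then $\int_{X_+}\kappa^n\geq a^n$.
\end{prop}

\begin{proof}
By scaling we may assume $a=1$. For a homogeneous polynomial $P$ of degree $k\geq1$ on
$\mathbb C^{n+1}$, set
\[
|P|_u^2=\frac{|P(Z)|^2}{|Z|^{2k}}\,e^{-ku},
\qquad
\|P\|^2=\int_{\CP^n}|P|_u^2\,\frac{\Omega^n}{n!}.
\]
Let $B_k=\sum_j|P_j|_u^2$, where $\{P_j\}$ is an orthonormal basis of these polynomials. By
the Cauchy--Schwarz inequality, $B_k(x)$ is the maximum of $|P|_u^2(x)$ over $\|P\|=1$.
Counting the elements of the basis,
\begin{equation}\label{eq:count}
\int_{\CP^n}k^{-n}B_k\,\Omega^n=\frac{n!}{k^n}\binom{n+k}{n}\geq1.
\end{equation}

Fix $x\in\CP^n$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\kappa$ with respect to
$\Omega$ at $x$. After a unitary change of $Z$, the point $x$ is the origin of the chart
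$z\mapsto[1:z]$, and $\kappa$ is diagonal at $x$. In this chart $\kappa=dd^c\varphi$, with
$\varphi=\log(1+|z|^2)+u$, and $\Omega^n/n!=\pi^{-n}(1+|z|^2)^{-n-1}dm$, with $dm$ the
Lebesgue measure. Taylor's formula gives a holomorphic polynomial $q$, of degree at most
two, such that
\[
\Big|\varphi(z)-2\operatorname{Re}q(z)-\sum_j\mu_j|z_j|^2\Big|\leq C|z|^3
\qquad\text{for }|z|\leq1.
\]
As $\mathrm U(n+1)$ is compact, we can take $C$ independent of $x$, and such that
$|\mu_j|\leq C$.

Choose $P$ with $\|P\|=1$ and $|P|_u^2(x)=B_k(x)$. The holomorphic function
$F(z)=P(1,z)e^{-kq(z)}$ satisfies $|F(0)|^2=B_k(x)$, and
\[
1\geq\int_{|z|\leq1}|F|^2\,e^{-k(\sum\mu_j|z_j|^2+C|z|^3)}\,\frac{\Omega^n}{n!}
\geq B_k(x)\int_{|z|\leq1}e^{-k(\sum\mu_j|z_j|^2+C|z|^3)}\,\frac{\Omega^n}{n!}.
\]
The second step holds because the weighted measure is invariant under
$z\mapsto e^{i\theta}z$, and the mean of $|F(e^{i\theta}z)|^2$ over $\theta$ is at least
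$|F(0)|^2$. Substituting $z=w/\sqrt k$, we obtain $k^{-n}B_k(x)\leq1/I_k(x)$, where
\[
I_k(x)=\frac1{\pi^n}\int_{|w|\leq\sqrt k}
\frac{\exp\big(-\sum\mu_j|w_j|^2-C|w|^3/\sqrt k\big)}{(1+|w|^2/k)^{n+1}}\,dm(w).
\]

Both the domain and the integrand increase with $k$. In particular $I_k(x)\geq I_1(x)$,
which has a positive lower bound independent of $x$. So the functions $k^{-n}B_k$ are
uniformly bounded. By monotone convergence,
\[
\lim_{k\to\infty}I_k(x)=\frac1{\pi^n}\int_{\mathbb C^n}e^{-\sum\mu_j|w_j|^2}\,dm(w)=
\begin{cases}
(\mu_1\cdots\mu_n)^{-1}&\text{if }x\in X_+,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Now \eqref{eq:count} and Fatou's lemma for upper limits give
\[
1\leq\int_{\CP^n}\limsup_{k\to\infty}\,(k^{-n}B_k)\,\Omega^n
\leq\int_{X_+}\mu_1\cdots\mu_n\,\Omega^n=\int_{X_+}\kappa^n. \qedhere
\]
\end{proof}

\subsection{Balanced and Gauduchon Metrics}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
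Let $g$ be Gauduchon and put $a=V/A$. The function $n-a\tr_\omega\Omega$ has zero integral
against $\omega^n$. By Proposition~\ref{prop:gauduchon}, there is a smooth $u$ such that
$\kappa=a\Omega+dd^cu$ satisfies $\tr_\omega\kappa=n$. Proposition~\ref{prop:morse} and
\eqref{eq:means} give
\[
a^n\leq\int_{X_+}\kappa^n\leq\int_{X_+}\omega^n\leq V,
\qquad\text{that is,}\qquad A\geq V^{\frac{n-1}{n}}.
\]
If equality holds, then $X_+$ has full measure and $\kappa=\omega$ on $X_+$. By continuity
$\omega=\kappa$ everywhere, so $g$ is K\"ahler. The converse is \eqref{eq:kahler}.
Part a) now follows from Lemma~\ref{lem:calibration}.

For part b), let $Y$ be the zero set of an irreducible homogeneous polynomial $P$ of degree
$k$. The Poincar\'e--Lelong formula states that the current of integration over $Y$ is
$k\Omega+dd^c\log(|P|^2/|Z|^{2k})$. Pairing it with the $dd^c$-closed form $\omega^{n-1}$
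gives $(n-1)!\vol_g(Y)=kA$. Hence the holomorphic systole is $A/(n-1)!$, and we conclude
in the same way.
\end{proof}

\begin{obs}\label{rem:yau}
For comparison, the method of \cite{Demailly93,FWW,FuXiao} would run as follows. Yau's
theorem provides a K\"ahler form $\kappa=a\Omega+dd^cu$ with $\kappa^n=\omega^n$. Then
$\omega^n\leq\kappa\wedge\omega^{n-1}$, and so $a^n=V\leq aA$. In that approach all the work
lies in solving the Monge--Amp\`ere equation.
\end{obs}

\appendix
\section{Classical Results}\label{app}

The proof of Theorem~\ref{thm:local} uses the following two textbook statements.

\begin{teo}[Wirtinger, cf.\ {\cite[1.8.2]{Federer}}]\label{thm:wirtinger}
On a Hermitian manifold, the form $\omega^k/k!$ has absolute value at most one on every
orthonormal $2k$-frame. It restricts to the volume form on each complex submanifold of
complex dimension $k$.
\end{teo}

\begin{teo}[cf.\ {\cite[Chapters 3 and 4]{Aubin}}]\label{thm:poisson}
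On a smooth, closed and connected Riemannian manifold, the Laplacian is an isomorphism from
$C^{2,\nu}/\R$ onto the space of $C^{0,\nu}$ functions with zero integral. Moreover, a
$C^{2,\nu}$ solution of a linear second order elliptic equation with smooth coefficients
and smooth right-hand side is smooth.
\end{teo}

The following variant is needed only in Section~\ref{sec:global}.

\begin{prop}[cf.\ \cite{Gauduchon}]\label{prop:gauduchon}
Let $\omega$ be a smooth Gauduchon form on $\CP^n$, and let $f$ be a smooth real function
with $\int f\,\omega^n=0$. Then $\tr_\omega dd^cu=f$ has a smooth real solution.
\end{prop}

\begin{proof}
The operator $L=\tr_\omega dd^c:C^{2,\nu}\to C^{0,\nu}$ differs from $\frac1{4\pi}\Delta_g$
by a first order operator, which is compact. So $L$ is Fredholm of index zero. By the
strong maximum principle its kernel consists of the constants, and hence its image has
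codimension one. By Stokes' theorem,
$\int(Lu)\,\omega^n=n\int u\,dd^c\omega^{n-1}=0$. The image is therefore exactly the space
of functions with zero integral. Smoothness follows from Theorem~\ref{thm:poisson}.
\end{proof}

\end{document}
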